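\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\pa}{\partial}

\begin{document}
\title[Huygens' principle on pp-waves]{Huygens' principle on pp-waves and\\ finite semiclassical expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Plane waves are the classical examples of curved spacetimes on which the wave equation obeys Huygens' principle. We show that in every even dimension they are the only pp-waves with this property. No field equation, analyticity or growth condition is assumed. More generally, the Hadamard series of a pp-wave terminates only for a plane wave. It follows that the semiclassical expansion of a Schr\"odinger propagator is finite only for potentials of degree at most two, and that Maxwell's equations on a pp-wave obey Huygens' principle only for plane waves.
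\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{The problem and the main theorem}
A wave equation obeys Huygens' principle if its fundamental solution is supported on the light cone. Hadamard \cite{Ha} showed that this can happen only in even dimensions $n\ge4$, and asked for all equations with this property. Two classical constructions give examples other than the flat wave equation:

\smallskip\noindent
(1) One keeps the Minkowski metric and adds a potential. This produces examples in every even dimension $n\ge6$; see \cite{St}, \cite{LS} and \cite{CFV}.

\smallskip\noindent
(2) One replaces the Minkowski metric by a plane wave. This was found by G\"unther \cite{Gu1} for $n=4$ and extended to higher dimensions by Schimming \cite{Sc1}.
\smallskip

The principle is governed by the Hadamard coefficient of index $n/2-1$. If the Hadamard series of an operator terminates, at however late a stage, then the operator obeys the principle after enough flat variables are added. New examples therefore appear as the dimension grows, and this is what happens in (1). We ask whether the same happens in (2), within the standard class of metrics that contains the plane waves.

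\begin{problem}
For each even $n\ge4$, determine the pp-waves of dimension $n$ on which the wave equation obeys Huygens' principle.
\end{problem}

A \emph{pp-wave} of dimension $n=d+2$ is a Lorentzian metric that is locally of the form
\begin{equation}\label{pp}
g=2\,du\,dv-2V(u,x)\,du^2+|dx|^2,\qquad x\in\bR^d,
\end{equation}
where the \emph{profile} $V$ is an arbitrary smooth real function. It is a \emph{plane wave} if $V$ is locally a polynomial of degree at most two in $x$. We write $\nabla$ and $\Delta$ for the Euclidean gradient and Laplacian in $x$. The wave operator is
\[
\Box=2\pa_u\pa_v+2V\pa_v^2+\Delta .
\]
Since the scalar curvature of \eqref{pp} vanishes, this is also the conformally invariant wave operator. Its Hadamard coefficients $U_0,U_1,\dots$ are functions of two nearby points; we recall their definition in \S\ref{hadamard}.

\begin{maintheorem}
For a pp-wave $g$ of dimension $n\ge3$, the following are equivalent:
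\begin{itemize}
\item[(i)] $g$ is a plane wave;
\item[(ii)] $U_k=0$ for all $k\ge1$;
\item[(iii)] there is an $N$ such that $U_k=0$ for all $k>N$.
\end{itemize}
If $n$ is even, they are also equivalent to
\begin{itemize}
\item[(iv)] the operator $\Box$ obeys Huygens' principle.
\end{itemize}
\end{maintheorem}

The Lorentzian signature is essential. If $|dx|^2$ is replaced by an indefinite flat metric, then any function of one null linear coordinate is a profile with $U_1=0$. Any proof must therefore use positivity.

\subsection{Applications to the Schr\"odinger and Maxwell equations}
Consider the Schr\"odinger equation
\[
i\hbar\,\pa_u\psi=-\frac{\hbar^2}{2}\Delta\psi+V(u,x)\psi ,
\]
in which $u$ is the time and $V$ is smooth, real and independent of $\hbar$. For nearby points and small $\tau=u-u'>0$, the WKB construction gives the formal propagator
\begin{equation}\label{wkb}
(2\pi i\hbar\tau)^{-d/2}e^{iS/\hbar}\sum_{k\ge0}\hbar^k a_k ,
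\end{equation}
where $S$ is the classical action. The term $k=0$ is Van Vleck's approximation \cite{VV}, which is well known to be exact for quadratic potentials. We obtain the converse, with any finite number of corrections allowed.

\begin{theorem}\label{thm-wkb}
In every dimension $d\ge1$, the series \eqref{wkb} has only finitely many nonzero terms if and only if $V$ is locally a polynomial of degree at most two in $x$.
\end{theorem}

Condition (iii) is also useful for fields of higher spin. Huygens' principle for the electromagnetic field need not say directly that the scalar tail vanishes, but on a pp-wave it forces the scalar Hadamard series to terminate.

\begin{theorem}\label{thm-maxwell}
Maxwell's equations on a pp-wave of even dimension $n\ge4$ obey Huygens' principle if and only if the metric is a plane wave.
\end{theorem}

\subsection{A comparison with dimension four}
For $n=4$ the equivalence of (i) and (iv) is known. McLenaghan \cite{Mc} proved that a vacuum spacetime obeying Huygens' principle is flat or a plane wave. Carminati and McLenaghan \cite{CM} and W\"unsch \cite{Wu} treated spacetimes of Petrov type N, for the scalar and Maxwell equations. Plane-fronted metrics in arbitrary dimension were studied by Schimming \cite{Sc2}. We refer to \cite{Gu2} and \cite{BSW} for accounts of these works and of the partial results in higher dimensions.

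The four-dimensional proofs use the first few Taylor coefficients of $U_1$, computed explicitly as curvature tensors. In dimension $n$ these have to be replaced by Taylor coefficients of $U_{n/2-1}$, and two difficulties arise. First, the terms linear in $V$ show only that $V$ is polyharmonic, of an order that grows with $n$, and the quadratic terms have no sign on polyharmonic functions. Second, if $V$ is a fixed polynomial and $n$ is large, then the linear and quadratic terms vanish identically.

Our result is confined to metrics of the form \eqref{pp}. We do not extend McLenaghan's theorem to all vacuum spacetimes of dimension $n\ge6$, and we do not treat additional terms $A_i(u,x)\,du\,dx^i$ in the metric.

\subsection{Outline of the argument}
The wave equation of \eqref{pp} reduces to a Schr\"odinger equation; this goes back to Eisenhart \cite{Ei} for the geodesics, and see \cite{DGH} for the wave equation. We use this reduction to write a generating series for the $U_k$ as an expectation over a Brownian bridge. The series has two variables $\tau$ and $s$, and termination bounds its degree in $s$.

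The coefficient of $\tau^4$ gives an infinite sequence of quadratic differential equations for $V$. The coefficients of the $M$-th equation are rational functions of $M$. By comparing their poles, we find a combination of Laplacians of these equations that is a sum of squares. An induction then shows that $V$ is a polynomial in $x$. For a polynomial of degree at least three, the terms of highest degree in $s$ are the moments of a nonzero real random variable, and so they cannot all vanish.

In \S\ref{sec2} we construct the generating series and reduce the Main Theorem and Theorem \ref{thm-wkb} to a proposition about it. The two parts of that proposition are proved in \S\ref{sec3} and \S\ref{sec4}. The Appendix contains the proof of Theorem \ref{thm-maxwell}.

\section{Reduction to a statement about local invariants of the profile}\label{sec2}

All our statements are local. We take $V$ to be defined on $I\times B$, where $I$ is an interval and $B\subset\bR^d$ is a ball. We write $z=(u,v,x)$, $z'=(u',v',x')$ and $\tau=u-u'$, and choose the time orientation for which $u$ increases toward the future.

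\subsection{Hadamard coefficients}\label{hadamard}
Let $\sigma(z,z')$ be half the signed squared geodesic distance between nearby points. It satisfies $g^{-1}(d\sigma,d\sigma)=2\sigma$. The Hadamard coefficients are the unique smooth solutions of
\begin{equation}\label{transport}
g^{-1}(d\sigma,dU_k)+\Big(\frac{\Box\sigma-n}{2}+k\Big)U_k=\Box U_{k-1},
\end{equation}
with $U_{-1}=0$ and $U_0(z',z')=1$. All derivatives act on $z$.

We use the following standard description of the fundamental solution; see \cite{Fr} and \cite{Gu2}. Let $n\ge4$ be even and put $m=n/2-1$. Locally, the retarded fundamental solution with pole $z'$ is the sum of a distribution supported on the future light cone of $z'$ and a function $T(z,z')$ supported in the solid cone. The \emph{tail} $T$ is smooth up to the cone, where it has the asymptotic expansion
\begin{equation}\label{tail}
T\sim\sum_{j\ge0}c_{n,j}\,U_{m+j}\,\sigma^j
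\end{equation}
with nonzero constants $c_{n,j}$. Huygens' principle means that $T=0$. By Hadamard's criterion, this holds if and only if $U_m$ vanishes on the cone. The same facts hold for the wave operator on differential forms.

\begin{lemma}\label{lem-sigma}
For the metric \eqref{pp} one has
\begin{equation}\label{sigma}
\sigma=\tau(v-v')+\tfrac12|x-x'|^2+\tau^2\Phi(u,x,u',x')
\end{equation}
with $\Phi$ smooth. The coefficients $U_k$ do not depend on $v$ or $v'$.
\end{lemma}

\begin{proof}
The vector field $\pa_v$ is parallel and is the gradient of $u$. So $u$ is an affine function along each geodesic, and $\pa_v\sigma=\tau=-\pa_{v'}\sigma$. Thus $\sigma=\tau(v-v')+\Sigma$, where $\Sigma$ is independent of $v$ and $v'$. The equation for $\sigma$ becomes
\begin{equation}\label{eikonal}
\tau\pa_u\Sigma+\tfrac12|\nabla\Sigma|^2+\tau^2V=\Sigma .
\end{equation}
Along a geodesic with $u$ constant, $x$ is affine. Hence $\Sigma=\frac12|x-x'|^2$ at $\tau=0$. By \eqref{eikonal}, the coefficient $\Sigma_1$ of $\tau$ in $\Sigma$ satisfies $(x-x')\cdot\nabla\Sigma_1=0$. It vanishes at $x=x'$ because $\sigma$ vanishes to second order on the diagonal. So $\Sigma_1=0$, which gives \eqref{sigma}.

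We have $\Box\sigma=2+\Delta\Sigma$. The components of the gradient of $\sigma$ in the directions of $u$ and $x$ are $\tau$ and $\nabla\Sigma$. None of these depends on $v$ or $v'$. Integrating \eqref{transport} along the geodesics from $z'$, we see by induction that the same is true of each $U_k$.
\end{proof}

The transport equations now read
\begin{equation}\label{transport2}
\Big(\tau\pa_u+\nabla\Sigma\cdot\nabla+\frac{\Delta\Sigma-d}{2}+k\Big)U_k=\Delta U_{k-1}.
\end{equation}
Put $S=\Sigma/\tau$. Then \eqref{eikonal} is the Hamilton--Jacobi equation $\pa_uS+\frac12|\nabla S|^2+V=0$, and $S$ is the classical action. Comparing powers of a parameter $h$, we see that \eqref{eikonal} and \eqref{transport2} say exactly that
\begin{equation}\label{K}
K=(2\pi h\tau)^{-d/2}e^{-S/h}\sum_{k\ge0}\Big(\frac{h\tau}{2}\Big)^kU_k
\end{equation}
is a formal solution of
\begin{equation}\label{heat}
h\,\pa_uK=\frac{h^2}{2}\Delta K+VK .
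\end{equation}
For $h=i\hbar$ this is \eqref{wkb}, so that
\begin{equation}\label{ak}
a_k=(i\tau/2)^kU_k .
\end{equation}

\subsection{The generating series}
Let $\beta_t$, $0\le t\le1$, be the standard Brownian bridge in $\bR^d$. It is the centered Gaussian process with $\bE[\beta^i_t\beta^j_{t'}]=t(1-t')\delta^{ij}$ for $t\le t'$.

\begin{definition}
For $(u,x)\in I\times B$, define formal Laurent series $w_l(s)=w_l(s;u,x)$ by
\begin{equation}\label{gen}
\sum_{l\ge0}w_l(s)\tau^l=\sum_{p\ge0}\frac1{p!}\Big(\frac{\tau^2}{2s}\Big)^p\,
\bE\Big[\Big(\int_0^1V\big(u+t\tau,\,x+\sqrt{2s}\,\beta_t\big)\,dt\Big)^p\Big],
\end{equation}
where $V$ is replaced by its Taylor series at $(u,x)$. We write $\deg w_l\le N$ if the coefficient of $s^j$ in $w_l$ vanishes on $I\times B$ for every $j>N$.
\end{definition}

Only integer powers of $s$ occur, because the odd moments of $\beta$ vanish. Each coefficient of $w_l$ is a polynomial in finitely many derivatives of $V$ at $(u,x)$.

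\begin{lemma}\label{lem-gen}
Evaluate $\Phi$ and $U_k$ at $(u'+\tau,x',u',x')$ and expand them in Taylor series in $\tau$. Then
\begin{equation}\label{identity}
\exp\Big(-\frac{\tau^2\Phi}{2s}\Big)\sum_{k\ge0}s^kU_k=\sum_{l\ge0}w_l(s;u',x')\tau^l .
\end{equation}
\end{lemma}

\begin{proof}
Fix $h>0$ and $(u',x')$. If we write
\[
K=(2\pi h\tau)^{-d/2}e^{-|x-x'|^2/2h\tau}\,W,
\]
then \eqref{heat} becomes
\begin{equation}\label{Weq}
\big(\tau\pa_\tau+(x-x')\cdot\nabla\big)W=\tau\Big(\frac h2\Delta+\frac Vh\Big)W .
\end{equation}
Consider formal power series in $\tau$ whose coefficients are smooth in $x$ near $x'$. There is only one such solution of \eqref{Weq} that equals $1$ at $\tau=0$, $x=x'$. Indeed, $j+(x-x')\cdot\nabla$ is injective on smooth functions for $j>0$, and for $j=0$ its kernel consists of the constants. By \eqref{sigma} and \eqref{K}, this solution is the Taylor series of
\[
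e^{-\tau\Phi/h}\sum_{k\ge0}(h\tau/2)^kU_k .
\]

Since the assertion is local, we may assume that $V$ has compact support. The Feynman--Kac formula \cite{Si} then gives the fundamental solution of \eqref{heat}, for which
\[
W=\bE\exp\Big(\frac\tau h\int_0^1V\big(u'+t\tau,\;x'+t(x-x')+\sqrt{h\tau}\,\beta_t\big)\,dt\Big).
\]
This function is smooth in $(\sqrt\tau,x)$ and even in $\sqrt\tau$. Its Taylor series in $\tau$ solves \eqref{Weq} with the same normalization, so the two series agree.

Setting $x=x'$, we obtain \eqref{identity} after the substitution $s=h\tau/2$. Both sides of \eqref{identity} contain only monomials $\tau^ls^j$ with $j\ge-l/2$. Hence only finitely many of them contribute to a given power of $\tau$ after the substitution, and they carry different powers of $h$. As $h>0$ is arbitrary, \eqref{identity} follows.
\end{proof}

\subsection{The main proposition}

\begin{proposition}\label{mainprop}
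Let $V$ be a smooth real function on $I\times B$, and let $N\ge0$.

\smallskip\noindent
{\rm(a)} If $\deg w_2\le N$ and $\deg w_4\le N$, then $V$ is a polynomial in $x$, of degree bounded in terms of $N$ alone.

\smallskip\noindent
{\rm(b)} If $V$ is a polynomial in $x$ of bounded degree and $\deg w_l\le N$ for all $l$, then $V$ has degree at most two in $x$.
\end{proposition}

\begin{proof}[Proof of the Main Theorem and Theorem \ref{thm-wkb}, assuming Proposition \ref{mainprop}]
Suppose that (i) holds. The classical equations of motion are then linear, so $\Sigma$ is a polynomial of degree two in $(x,x')$, and $\Delta\Sigma$ depends only on $(u,u')$. By \eqref{transport2}, $U_0$ also depends only on $(u,u')$. Thus $\Delta U_0=0$, and (ii) follows. Condition (ii) implies (iii), and for even $n$ it implies (iv) by Hadamard's criterion.

For the converse, we first show that each of (iii) and (iv) gives an $N$ such that
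\begin{equation}\label{weak}
U_k(u'+\tau,x',u',x')=0\quad\text{for all $k>N$, all $(u',x')$ and all small $\tau>0$.}
\end{equation}
This is clear for (iii). For (iv), consider $z=(u'+\tau,v,x')$ as $v$ varies. By \eqref{sigma},
\[
\sigma=\tau(v-v_0),\qquad v_0=v'-\tau\Phi .
\]
So $z$ lies inside the future cone of $z'$ for $v$ slightly smaller than $v_0$. Since the $U_k$ do not depend on $v$, \eqref{tail} gives
\begin{equation}\label{vtail}
\lim_{v\uparrow v_0}\pa_v^jT=j!\,c_{n,j}\,\tau^j\,U_{m+j}(u'+\tau,x',u',x')\qquad(j\ge0).
\end{equation}
Hence $T=0$ implies \eqref{weak} with $N=m-1$.

Now assume \eqref{weak}. The exponential in \eqref{identity} contains no positive power of $s$, so $\deg w_l\le N$ for every $l$. Parts (a) and (b) of Proposition \ref{mainprop} then give (i).

Theorem \ref{thm-wkb} follows from \eqref{ak} and the equivalence of (i) and (iii).
\end{proof}

\section{Proof of Proposition \ref{mainprop} (a): the quadratic invariants}\label{sec3}

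\subsection{The coefficients $w_2$ and $w_4$}
For a smooth function $f$, we have the identity of formal series
\[
\bE f(x+\sqrt{2s}\,\beta_t)=e^{st(1-t)\Delta}f(x).
\]
Therefore
\[
w_2=\frac1{2s}\sum_{j\ge0}\frac{j!}{(2j+1)!}\,s^j\Delta^jV ,
\]
and the assumption $\deg w_2\le N$ gives
\begin{equation}\label{polyharm}
\Delta^{N+2}V=0\quad\text{on } I\times B .
\end{equation}

To describe $w_4$, define symmetric bilinear differential operators
\begin{equation}\label{Q}
Q_M(f_1,f_2)=\sum_{i+j\le M}\binom{i+j}{i}R_{ij}(M)\,\Delta^{M-i-j}\big(\Delta^if_1\cdot\Delta^jf_2\big),
\end{equation}
where
\[
R_{ij}(M)=\frac{(M-i)!\,(M-j)!}{M!\,(M-i-j)!}.
\]
The next computation is the familiar second-order perturbation formula for the heat kernel; compare \cite{BV}.

\begin{lemma}\label{lem-w4}
One has
\[
w_4=\frac1{4s}\int_0^1t^2e^{st(1-t)\Delta}\pa_u^2V\,dt
+\frac1{4s^2}\sum_{M\ge0}\frac{M!}{(2M+2)!}\,s^MQ_M(V,V).
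\]
\end{lemma}

\begin{proof}
The first term is the contribution of $p=1$ in \eqref{gen}. The contribution of $p=2$ is
\[
\frac1{4s^2}\int_{0<t<t'<1}e^{sL}\,V(u,x_1)V(u,x_2)\Big|_{x_1=x_2=x}\,dt\,dt',
\]
where
\[
L=t(1-t)\Delta_1+t'(1-t')\Delta_2+2t(1-t')\nabla_1\cdot\nabla_2
\]
and the subscripts indicate the variable that is differentiated. Put $a=t$, $b=t'-t$ and $c=1-t'$. Since $a+b+c=1$,
\[
L=ac\,(\nabla_1+\nabla_2)^2+ab\,\Delta_1+bc\,\Delta_2 .
\]
On restriction to $x_1=x_2$, the operator $(\nabla_1+\nabla_2)^2$ becomes $\Delta$ applied to the product. We expand $L^M/M!$ and use Dirichlet's integral. For $i+j+k=M$, the coefficient of $\Delta^k(\Delta^iV\cdot\Delta^jV)$ is
\[
\frac1{i!\,j!\,k!}\int a^{k+i}b^{i+j}c^{k+j}\,dt\,dt'
=\frac{(M-j)!\,(i+j)!\,(M-i)!}{i!\,j!\,k!\,(2M+2)!}.
\]
This equals $\frac{M!}{(2M+2)!}\binom{i+j}{i}R_{ij}(M)$.
\end{proof}

Differentiating \eqref{polyharm} twice in $u$, we see that the first term in Lemma \ref{lem-w4} has degree at most $N$. Thus $\deg w_4\le N$ gives
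\begin{equation}\label{Qzero}
Q_M(V,V)=0\quad\text{on $I\times B$ for all } M\ge N+3 .
\end{equation}
Equations \eqref{polyharm} and \eqref{Qzero} contain no derivative in $u$, so we may study them for each fixed $u$.

\subsection{Isolating a sum of squares}

\begin{lemma}\label{lem-poles}
Let $A\ge0$ and $M_0\ge2A$ be integers. There are an integer $M_1\ge M_0$ and real numbers $\gamma_{M_0},\dots,\gamma_{M_1}$ such that, for $0\le i,j\le A$,
\[
\sum_{M=M_0}^{M_1}\gamma_MR_{ij}(M)=
\begin{cases}1&\text{if } i=j=A,\\ 0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
For $A=0$ this is clear, since $R_{00}=1$. Let $A\ge1$. We have $R_{ij}=R_{ji}$, and for $i\le j$
\[
R_{ij}(M)=\prod_{r=0}^{i-1}\frac{M-j-r}{M-r}.
\]
As a rational function of $M$, this has poles exactly at $0,1,\dots,i-1$. Among the $R_{ij}$ with $i,j\le A$, only $R_{AA}$ has a pole at $M=A-1$. So $R_{AA}$ is not a linear combination of the others. A rational function is determined by its values at the integers $M\ge M_0$, so this remains true after restriction to those integers.

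Let $E\subset\bR^{(A+1)^2}$ be the span of the vectors $\big(R_{ij}(M)\big)_{i,j}$ with $M\ge M_0$. We have shown that every linear form vanishing on $E$ has zero coefficient at the index $(A,A)$. Hence the coordinate vector with that index lies in $E$, which is the assertion.
\end{proof}

\begin{lemma}\label{lem-top}
Let $f$ be a smooth real function on $B$ such that $\Delta^{A+1}f=0$ and $Q_M(f,f)=0$ for all $M\ge M_0$, where $M_0\ge2A$. Then $\Delta^Af$ is a polynomial of degree less than $M_1-2A$, with $M_1$ as in Lemma \ref{lem-poles}.
\end{lemma}

\begin{proof}
Put $\eta=\Delta^Af$. Only the terms with $i,j\le A$ contribute to \eqref{Q}, and all of them occur when $M\ge2A$. By Lemma \ref{lem-poles},
\[
0=\sum_{M=M_0}^{M_1}\gamma_M\,\Delta^{M_1-M}Q_M(f,f)=\binom{2A}{A}\Delta^{M_1-2A}(\eta^2).
\]
The function $\eta$ and all its derivatives are harmonic. Hence
\[
\Delta^r(\eta^2)=2^r\sum_{i_1,\dots,i_r}(\pa_{i_1}\cdots\pa_{i_r}\eta)^2
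\]
for every $r\ge0$. Since $\eta$ is real, all its derivatives of order $M_1-2A$ vanish.
\end{proof}

\subsection{Induction on the polyharmonic order}

\begin{lemma}\label{lem-ind}
For all integers $A\ge-1$ and $M_0\ge0$ there is a number $D(A,M_0)$ with the following property. If $f$ is a smooth real function on $B$ with $\Delta^{A+1}f=0$ and $Q_M(f,f)=0$ for all $M\ge M_0$, then $f$ is a polynomial of degree at most $D(A,M_0)$.
\end{lemma}

\begin{proof}
For $A=-1$ we have $f=0$. Let $A\ge0$, and increase $M_0$ if necessary so that $M_0\ge2A$. The Laplacian maps the polynomials of degree at most $r+2$ onto those of degree at most $r$. By Lemma \ref{lem-top}, there is therefore a real polynomial $P$ of degree at most $M_1$ with $\Delta^AP=\Delta^Af$. Put $f'=f-P$, so that $\Delta^Af'=0$ and $\Delta^{A+1}P=0$.

We claim that $Q_M(P,\varphi)=0$ whenever $\Delta^{A+1}\varphi=0$ and $M>M_1+A$. By the Leibniz rule, $Q_M(P,\varphi)$ is a linear combination of the terms
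\[
\Delta_1^i\,\Delta_2^j\,(\nabla_1\cdot\nabla_2)^k\,P(x_1)\varphi(x_2)\Big|_{x_1=x_2},\qquad i+j+k=M .
\]
Such a term vanishes unless $2i+k\le M_1$ and $j\le A$. These inequalities imply $M\le M_1+A$, which proves the claim.

It follows that, for $M>M_1+A$,
\[
Q_M(f',f')=Q_M(f,f)-2Q_M(P,f)+Q_M(P,P)=0 .
\]
By the inductive hypothesis, $f'$ is a polynomial of degree at most $D(A-1,M_1+A+1)$. Since $M_1$ depends only on $A$ and $M_0$, the lemma follows.
\end{proof}

By \eqref{polyharm} and \eqref{Qzero}, Lemma \ref{lem-ind} applies to each $V(u,\cdot)$ with $A=N+1$ and $M_0=N+3$. This proves Proposition \ref{mainprop} (a).

\section{Proof of Proposition \ref{mainprop} (b): polynomial profiles}\label{sec4}

Let $D$ be the largest degree of $V(u,\cdot)$ for $u\in I$, and suppose that $D\ge3$. Fix a value of $u$ at which this degree is attained, and fix $x\in B$. Let $V_D\ne0$ be the homogeneous part of degree $D$ of $V(u,\cdot)$, and put
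\[
Y=\int_0^1V_D(\beta_t)\,dt .
\]

\begin{lemma}\label{lem-moment}
For every even $p>0$, the coefficient of $s^{p(D-2)/2}$ in $w_{2p}(s;u,x)$ is
\[
\frac{2^{p(D-2)/2}}{p!}\,\bE[Y^p].
\]
\end{lemma}

\begin{proof}
Every derivative $\pa_u^rV$ has degree at most $D$ in $x$. So the $q$-th summand on the right side of \eqref{gen} has degree at most $q(D-2)/2$ in $s$. This summand is divisible by $\tau^{2q}$, and hence contributes to $w_{2p}$ only if $q\le p$. Since $D>2$, the power $s^{p(D-2)/2}$ can arise only for $q=p$. In that summand, the coefficient of $\tau^{2p}$ is
\[
\frac{(2s)^{-p}}{p!}\,\bE\Big[\Big(\int_0^1V\big(u,x+\sqrt{2s}\,\beta_t\big)\,dt\Big)^p\Big].
\]
Its term of highest degree in $s$ is $(2s)^{p(D-2)/2}\,\bE[Y^p]/p!$.
\end{proof}

\begin{lemma}\label{lem-positive}
For every even $p>0$, one has $\bE[Y^p]>0$.
\end{lemma}

\begin{proof}
Choose $\xi\in\bR^d$ with $V_D(\xi)\ne0$. Let $\omega$ be a continuous path with $\omega_0=\omega_1=0$ that stays on the segment from $0$ to $\xi$, and equals $\xi$ outside short intervals at the two ends of $[0,1]$. If these intervals are short enough, then $\int_0^1V_D(\omega_t)\,dt\ne0$. The same holds for all paths uniformly close to $\omega$, and these have positive probability for the Brownian bridge. So the real random variable $Y$ is not almost surely zero.
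\end{proof}

Choose an even $p$ with $p(D-2)/2>N$. Lemmas \ref{lem-moment} and \ref{lem-positive} contradict the assumption $\deg w_{2p}\le N$. Hence $D\le2$, and Proposition \ref{mainprop} (b) is proved.

\section{Appendix: Maxwell's equations}

We prove Theorem \ref{thm-maxwell}. For a compactly supported one-form $J$ with $\delta J=0$, let $F$ be the local retarded solution of
\[
dF=0,\qquad \delta F=J .
\]
Huygens' principle for Maxwell's equations means that $F$ vanishes at all points that are not joined to the support of $J$ by a null geodesic.

\subsection{Necessity}
The two-form $\omega=du\wedge dx^1$ is parallel for the metric \eqref{pp}. Hence $(d\delta+\delta d)(f\omega)=-(\Box f)\,\omega$ for every function $f$. Let $\rho$ be smooth with small compact support, and let $f$ be the retarded solution of $\Box f=\rho$. Then $F=d\delta(f\omega)$ is the retarded field of the conserved current $J=-\delta(\rho\omega)$. We have
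\[
\delta(f\omega)=\pa_1f\,du-\pa_vf\,dx^1,\qquad\text{so that}\qquad F(\pa_v,\pa_1)=-\pa_v^2f .
\]

Assume Huygens' principle, and let $\rho$ tend to the delta function at $z'$. We find that $\pa_v^2T=0$ inside the future cone of $z'$. By \eqref{vtail}, condition \eqref{weak} holds with $N=m+1$. As shown in \S\ref{sec2}, this condition implies that $g$ is a plane wave.

\subsection{Sufficiency}
For $n=4$, Maxwell's equations on a plane wave obey Huygens' principle by a theorem of K\"unzle \cite{Ku}; see also \cite{Gu2}. For $n\ge6$ (compare \cite{Sc1}) there is a short scaling argument.

Near any point of a plane wave one can choose coordinates in which $V$ is a homogeneous quadratic form in $x$ and the point lies on the axis $v=0$, $x=0$. The maps
\[
\phi_\lambda(u,v,x)=(u,\lambda^2v,\lambda x),\qquad 0<\lambda\le1,
\]
then satisfy $\phi_\lambda^*g=\lambda^2g$. Let $U_k^{(1)}$ be the Hadamard coefficients of the wave operator on one-forms. By naturality, $\phi_\lambda^*U_k^{(1)}=\lambda^{-2k}U_k^{(1)}$. The forms $du$, $dx^i$ and $dv$ have weights $0$, $1$ and $2$ under $\phi_\lambda$. So each component $\mathcal U$ of $U_k^{(1)}$ in this coframe satisfies
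\[
\mathcal U(z,z')=\lambda^{2k+e}\,\mathcal U(\phi_\lambda z,\phi_\lambda z')
\]
for some integer $e\ge-2$. Letting $\lambda\to0$, we get $U_k^{(1)}=0$ for $k\ge2$.

Since $m=n/2-1\ge2$, Hadamard's criterion shows that the retarded Green operator $G$ of $d\delta+\delta d$ on one-forms has no tail. The retarded field is $F=d(GJ)$, so Maxwell's equations obey Huygens' principle. This completes the proof of Theorem \ref{thm-maxwell}.

\end{document}
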